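\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bW}{\mathbf{W}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pt}{\mathbb{P}_{\mathbf{T}}}
\newcommand{\Et}{\mathbb{E}_{\mathbf{T}}}
\newcommand{\Qt}{\mathbb{Q}_{\mathbf{T}}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\CC}{C_\alpha}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ex}{\mathrm{e}}

\begin{document}
\title[Quenched critical percolation: a short proof]{A short proof of the quenched limit theorems for critical percolation on Galton--Watson trees}
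\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Archer and Vogel proved four almost sure limit theorems for critical percolation on a supercritical Galton--Watson tree whose offspring law has finite variance or a stable tail: (1) asymptotics for the probability of reaching generation $n$; (2) a Yaglom limit; (3) convergence of the generation sizes to a continuous-state branching process; (4) a size-biased limit for the incipient infinite cluster. We give a short proof of all four. They follow from a single comparison between quenched and annealed expectations, which is proved with one first moment identity and one variance bound. The tree is allowed to have leaves.
\smallbreak\noindent
\emph{Key words and phrases:} critical percolation; Galton--Watson tree; quenched limit theorem; incipient infinite cluster
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

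Let $\bT$ be a Galton--Watson tree with law $\bP$, whose offspring variable $\xi$ has mean $\mu\in(1,\infty)$. Open each edge independently with probability $1/\mu$, which is the critical value by a theorem of Lyons \cite{Lyo90}. We write $\Pt$ for the \emph{quenched} law of this percolation given $\bT$, and $\P$ for the \emph{annealed} law, which is the joint law of the tree and the percolation. Let $\bT_n$ be the $n$th generation of $\bT$, and let $Y_n$ count the vertices of $\bT_n$ in the open cluster of the root. The purpose of this paper is to give a simpler proof of the theorems of Archer and Vogel \cite{AV23} on the quenched behaviour of $Y_n$.

Our hypothesis is theirs, except that we do not require $\xi\ge1$.

\begin{assump}\label{assumption}
One of the following holds.
\begin{enumerate}[(a)]
\item $\bE[\xi^2]<\infty$. We then put $\alpha=2$ and $\kappa=\bE[\xi(\xi-1)]/(2\mu^2)$.
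\item $\bP(\xi\ge x)\sim c_1x^{-\alpha}$ as $x\to\infty$, with $c_1\in(0,\infty)$ and $\alpha\in(1,2)$. We then put $\kappa=c_1|\Gamma(1-\alpha)|\mu^{-\alpha}$.
\end{enumerate}
In both cases let $\beta=1/(\alpha-1)$ and $\CC=(\beta/\kappa)^\beta$.
\end{assump}

Since $\bE[\xi\log^+\xi]<\infty$, the Kesten--Stigum theorem \cite{KS66} gives
\begin{equation}\label{eq:W}
\bW_n:=\mu^{-n}|\bT_n|\to\bW\ \text{ a.s.},\qquad \bE[\bW]=1,\qquad \bW>0\ \text{ a.s. on }\{|\bT|=\infty\}.
\end{equation}

We first recall the annealed picture. Under $\P$, the sequence $(Y_n)$ is a critical Galton--Watson process. By results of Kesten, Ney and Spitzer \cite{KNS66} and Slack \cite{Sla68},
\begin{equation}\label{eq:qn}
q_n:=\P(Y_n>0)\sim\CC n^{-\beta},
\end{equation}
and under $\P(\,\cdot\mid Y_n>0)$ we have
\begin{equation}\label{eq:yaglom}
n^{-\beta}Y_n\xrightarrow{(d)}Y,\qquad\text{where}\quad \E[\ex^{-\theta Y}]=1-\frac{\theta}{\CC}\Big(1+\Big(\frac{\theta}{\CC}\Big)^{\alpha-1}\Big)^{-\beta}.
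\end{equation}
Letting $\theta\downarrow0$ shows that $\E[Y]=1/\CC$. Under the same conditioning,
\begin{equation}\label{eq:csbp}
X^{(n)}:=\big(n^{-\beta}Y_{\lfloor n(1+t)\rfloor}\big)_{t\ge0}\xrightarrow{(d)}X
\end{equation}
in the space $D=D([0,\infty),[0,\infty))$ with the Skorokhod $J_1$ topology. Here $X$ is the continuous-state branching process (CSBP) with branching mechanism $\psi(\lambda)=\kappa\lambda^\alpha$ and with $X_0$ distributed as $Y$. These three statements are classical. In the Appendix we state the published theorems behind them and check the constants.

We now state the four results of \cite{AV23}.\footnote{We have restored two things omitted in the arXiv version of \cite{AV23}: the absolute value around the negative number $\Gamma(1-\alpha)$, and the factor $n^{-\beta}$ in the statement of Theorem \ref{thm:yaglom}.} Assumption \ref{assumption} is in force in all of them. When $\xi\ge1$, the tree is always infinite.

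\begin{theorem}\label{thm:survival}
$\bP$-almost surely, $n^\beta\,\Pt(Y_n>0)\to\CC\bW$.
\end{theorem}

Once we condition on survival, the factor $\bW$ disappears.

\begin{theorem}\label{thm:yaglom}
For $\bP$-almost every infinite $\bT$, the law of $n^{-\beta}Y_n$ under $\Pt(\,\cdot\mid Y_n>0)$ converges weakly to that of $Y$.
\end{theorem}

\begin{theorem}\label{thm:csbp}
For $\bP$-almost every infinite $\bT$, the law of $X^{(n)}$ under $\Pt(\,\cdot\mid Y_n>0)$ converges weakly on $D$ to that of $X$.
\end{theorem}

The last result concerns the \emph{incipient infinite cluster} (IIC). Its law $\Qt$ is the local limit, as $M\to\infty$, of the law of the root cluster under $\Pt(\,\cdot\mid Y_M>0)$; see Lemma \ref{lem:iic}. Let $Y^*$ have the size-biased law $\P(Y^*\in A)=\CC\,\E[Y\one\{Y\in A\}]$.

\begin{theorem}\label{thm:iic}
For $\bP$-almost every infinite $\bT$, the law of $n^{-\beta}Y_n$ under $\Qt$ converges weakly to that of $Y^*$.
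\end{theorem}

The first results of this kind are due to Michelen \cite{Mic19}, who proved Theorem \ref{thm:survival} when $\bE[\xi^4]<\infty$, and Theorems \ref{thm:yaglom} and \ref{thm:iic} when all moments are finite. His idea for Theorem \ref{thm:survival} is to cut the tree at a level $m\ll n$. A cluster that reaches level $n$ usually does so through a single vertex of level $m$, and the sum over the position of this vertex is concentrated. The error is bounded by a sum over pairs of vertices. Archer and Vogel control this sum by fractional moments and obtain convergence along a subsequence. For Theorems \ref{thm:yaglom}--\ref{thm:iic} they then fill the gaps in the subsequence by continuity estimates for $(Y_n)$, based on a large deviation bound for heavy-tailed sums. Theorems \ref{thm:csbp} and \ref{thm:iic} each need a further argument of their own. Archer and Lions \cite{AL25} later obtained the quenched scaling limit of the cluster as a metric measure space, using a second moment argument with two copies of the cluster together with results of \cite{AV23}.

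We keep the cut at level $m$ and the variance bound from \cite{Mic19,AV23}, but treat the error differently. Let $N$ be the number of vertices of level $m$ through which the cluster reaches level $n$. Instead of counting pairs, we count the surplus $(N-1)^+$. Its annealed mean is exactly
\[
\E[N]-\P(N\ge1)=q_{n-m}-q_n,
\]
so no moment estimate is needed. (The formula $\E[N]=q_{n-m}$ is standard for reduced branching processes, on which see \cite{FS77}.) Moreover $N$ is non-increasing in $n$; the corresponding property of the event $\{N\ge2\}$ is noted in \cite[Remark 3.4]{AV23}. Hence one error variable serves for all $n$ in a block $[m^2,4m^2)$, whichever bounded observable we consider. This gives a comparison of quenched and annealed expectations along the full sequence, Proposition \ref{prop:transfer}, and each of the four theorems follows by choosing the observable. We need no continuity estimates, no quenched tightness argument, and no moment of $\bW$ beyond the first. The only inputs about branching processes are \eqref{eq:W}--\eqref{eq:csbp}.

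\smallskip
\textbf{Organisation of the paper.}
Section \ref{sec:notation} fixes notation. Section \ref{sec:transfer} proves the comparison, and with it Theorem \ref{thm:survival}. Theorems \ref{thm:yaglom} and \ref{thm:csbp} are deduced in Section \ref{sec:process}, and Theorem \ref{thm:iic} in Section \ref{sec:iic}. The Appendix concerns only the annealed statements.

\section{Notation and set up}\label{sec:notation}

Let $\Fcal_m$ be the $\sigma$-algebra generated by the first $m$ generations of $\bT$, without the states of the edges. Let $\Ccal$ be the open cluster of the root $\rho$. We write $\Ccal_m=\Ccal\cap\bT_m$, and $\Ccal[m]$ for the part of $\Ccal$ in generations $0,\dots,m$.

A \emph{percolated tree} is a locally finite rooted plane tree with each edge marked open or closed. A \emph{forest} is a finite, possibly empty, list of percolated trees. For $v\in\bT$, let $\bT^v$ be the tree of all descendants of $v$, including $v$ itself. Let $\tau_v$ be $\bT^v$ together with the states of its edges.

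For $v\in\bT_m$ and $n\ge m$, define the forest
\[
G_n^v=\big(\tau_w:\ w\in\bT^v\cap\bT_n,\ w\text{ is joined to }v\text{ by an open path}\big),
\]
listed from left to right, and put $G_n=G_n^\rho$. Thus $G_n$ has $Y_n$ entries, and it determines $(Y_j)_{j\ge n}$. The following facts are immediate from the construction.
\begin{enumerate}[(F1)]
\item $G_n$ is the concatenation of the forests $G_n^v$, $v\in\Ccal_m$.
\item Under $\Pt$, the event $\{v\in\Ccal_m\}$ has probability $\mu^{-m}$ for each $v\in\bT_m$, and is independent of $\tau_v$.
\item Under $\P$, given $\Fcal_m$ and $\Ccal[m]$, the $\tau_v$ with $v\in\bT_m$ are independent copies of $\tau_\rho$. In particular each $G^v_n$ is a copy of $G_{n-m}$.
\end{enumerate}
A \emph{test function} is a measurable map $F$ from forests to $[0,1]$ with $F(\varnothing)=0$.

We use the portmanteau theorem in the following countable form. In a separable metric space, let $\Ucal$ be the countable family of finite unions of open balls with rational radii and centres in a fixed countable dense set. Then probability measures $\nu_n$ converge weakly to a probability measure $\nu$ provided that
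\begin{equation}\label{eq:port}
\liminf_{n\to\infty}\nu_n(U)\ge\nu(U)\qquad\text{for all }U\in\Ucal.
\end{equation}
Indeed, every non-empty open set is an increasing union of members of $\Ucal$, so \eqref{eq:port} extends to all open sets.

\section{From annealed to quenched: proof of Theorem \ref{thm:survival}}\label{sec:transfer}

\subsection{The comparison and its two ingredients}

\begin{proposition}[Comparison]\label{prop:transfer}
Let $(F_n)_{n\ge1}$ be any deterministic sequence of test functions. Then, $\bP$-almost surely,
\[
\Et[F_n(G_n)]=\bW\,\E[F_n(G_n)]+o(q_n)\qquad\text{as }n\to\infty.
\]
\end{proposition}

Taking $F_n(G)=\one\{G\ne\varnothing\}$ gives $\Pt(Y_n>0)/q_n\to\bW$. By \eqref{eq:qn}, this is Theorem \ref{thm:survival}.

To prove the proposition, we replace $F(G_n)$ by a sum over level $m$. For $m\le n$ and a test function $F$, set
\[
S_{m,n}(F)=\sum_{v\in\Ccal_m}F(G_n^v),\qquad N_{m,n}=\#\{v\in\Ccal_m:G_n^v\ne\varnothing\},\qquad R_m=(N_{m,m^2}-1)^+.
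\]
The first lemma bounds the cost of the replacement, and the second shows that the sum is concentrated.

\begin{lemma}[Surplus ancestors]\label{lem:surplus}
Let $m\ge2$ be even. For all $n\ge m^2$ and all test functions $F$,
\[
|F(G_n)-S_{m,n}(F)|\le2R_m.
\]
Moreover, $\E[R_m]\le 2q_{m^2/2}/m$.
\end{lemma}

\begin{lemma}[Averaging over level $m$]\label{lem:average}
For all $m\le n$ and all test functions $F$,
\[
\bE\Big[\big|\Et[S_{m,n}(F)]-\bW_m\,\E[S_{m,n}(F)]\big|\Big]\le\mu^{-m/2}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
For $m\in\{2,4,8,\dots\}$ put
\[
\Delta_m=\max_{m^2\le n<4m^2}\big|\Et[F_n(G_n)]-\bW_m\,\E[F_n(G_n)]\big|.
\]
Apply Lemma \ref{lem:surplus} inside both expectations, and bound the remaining maximum by a sum:
\[
\Delta_m\le2\Et[R_m]+2\bW_m\E[R_m]+\sum_{m^2\le n<4m^2}\big|\Et[S_{m,n}(F_n)]-\bW_m\,\E[S_{m,n}(F_n)]\big|.
\]
Since $\bE[\bW_m]=1$, the two lemmas and \eqref{eq:qn} give
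\begin{equation}\label{eq:sum}
\frac{\bE[\Delta_m]}{q_{4m^2}}\le\frac8m\cdot\frac{q_{m^2/2}}{q_{4m^2}}+\frac{3m^2\mu^{-m/2}}{q_{4m^2}}=O\Big(\frac1m\Big).
\end{equation}
This is summable over the powers of two. Hence $\sum_m\Delta_m/q_{4m^2}$ is almost surely finite, and its terms tend to $0$.

Each $n\ge4$ lies in $[m^2,4m^2)$ for exactly one such $m$. For this $m$ we have $q_n\ge q_{4m^2}$, and also $0\le\E[F_n(G_n)]\le q_n$. Therefore, almost surely,
\[
\frac{\big|\Et[F_n(G_n)]-\bW\,\E[F_n(G_n)]\big|}{q_n}\le\frac{\Delta_m}{q_{4m^2}}+|\bW_m-\bW|\longrightarrow0.\qedhere
\]
\end{proof}

\begin{remark}
Assumption \ref{assumption} entered only through \eqref{eq:sum}. That bound needs only $\sup_nq_n/q_{2n}<\infty$, a condition which also forces a polynomial lower bound on $q_n$. So Proposition \ref{prop:transfer} holds for every offspring law with $1<\mu<\infty$ for which $q_n$ is regularly varying.
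\end{remark}

\subsection{Proofs of the two lemmas}

\begin{proof}[Proof of Lemma \ref{lem:surplus}]
Write $N=N_{m,n}$. If $N\le1$, then $F(G_n)=S_{m,n}(F)$, by (F1) and because $F(\varnothing)=0$. If $N\ge2$, then both numbers lie in $[0,N]$, and $N\le2(N-1)$. So their difference is always at most $2(N-1)^+$ in absolute value. An open path from level $m$ to level $n+1$ passes through level $n$, so $N_{m,n}$ is non-increasing in $n$. This proves the first claim.

For any $n\ge m$, (F3) gives $\E[N_{m,n}]=\E[Y_m]\,q_{n-m}=q_{n-m}$. Since $\{N_{m,n}\ge1\}=\{Y_n>0\}$, it follows that
\[
\E\big[(N_{m,n}-1)^+\big]=q_{n-m}-q_n.
\]
By monotonicity again, $R_m\le(N_{m,jm}-1)^+$ for $1\le j\le m$. Summing over $m/2<j\le m$ gives a telescoping sum:
\[
\frac m2\,\E[R_m]\le\sum_{j=m/2+1}^m\big(q_{(j-1)m}-q_{jm}\big)\le q_{m^2/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:average}]
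By (F2),
\[
\Et[S_{m,n}(F)]=\mu^{-m}\sum_{v\in\bT_m}A_v,\qquad\text{where}\quad A_v=\Et[F(G_n^v)]\in[0,1].
\]
Each $A_v$ is the same measurable function of $\bT^v$. So, given $\Fcal_m$, the $A_v$ are i.i.d.\ with the deterministic mean $a=\E[F(G_{n-m})]$. Taking expectations shows that $\E[S_{m,n}(F)]=a$. Consequently
\[
\bE\Big[\big(\Et[S_{m,n}(F)]-a\bW_m\big)^2\Big]
=\mu^{-2m}\,\bE\Big[\Big(\sum_{v\in\bT_m}(A_v-a)\Big)^2\Big]
\le\mu^{-2m}\,\bE\big[|\bT_m|\big]=\mu^{-m},
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Generation sizes: proof of Theorems \ref{thm:yaglom} and \ref{thm:csbp}}\label{sec:process}

The space $D$ is separable and metrisable; take $\Ucal$ as in \eqref{eq:port} and fix $U\in\Ucal$. The path $X^{(n)}$ is a measurable function of $G_n$, so
\[
F_n(G_n)=\one\{X^{(n)}\in U,\ Y_n>0\}
\]
defines a sequence of test functions. By Proposition \ref{prop:transfer}, almost surely,
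\[
q_n^{-1}\,\Pt\big(X^{(n)}\in U,\ Y_n>0\big)=\bW\,\P\big(X^{(n)}\in U\mid Y_n>0\big)+o(1).
\]
On $\{\bW>0\}$ we may divide by $q_n^{-1}\Pt(Y_n>0)$, which tends to $\bW$. Together with \eqref{eq:csbp} and the portmanteau theorem, this gives
\[
\liminf_{n\to\infty}\Pt\big(X^{(n)}\in U\mid Y_n>0\big)=\liminf_{n\to\infty}\P\big(X^{(n)}\in U\mid Y_n>0\big)\ge\P(X\in U).
\]
As $\Ucal$ is countable, for almost every infinite $\bT$ this holds for all $U\in\Ucal$ at once. Theorem \ref{thm:csbp} now follows from \eqref{eq:port}. Evaluation at time $0$ is continuous on $D$, so Theorem \ref{thm:yaglom} follows as well.\qed

\section{The incipient infinite cluster: proof of Theorem \ref{thm:iic}}\label{sec:iic}

For a percolated tree $\tau$, let $W(\tau)$ be the upper limit, as $j\to\infty$, of $\mu^{-j}$ times the size of its $j$th generation, the edge states being ignored. Put $\bW^v=W(\tau_v)$, which depends only on $\bT^v$. The construction of the IIC below is Michelen's \cite[Section 3.4]{Mic19}. We include the short argument for completeness.

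\begin{lemma}[Existence of the IIC]\label{lem:iic}
For $\bP$-almost every infinite $\bT$, there is a unique law $\Qt$ on subtrees of $\bT$ containing $\rho$ such that, for every $n$ and every possible value $t$ of $\Ccal[n]$,
\begin{equation}\label{eq:iic}
\Qt(\Ccal[n]=t)=\lim_{M\to\infty}\Pt(\Ccal[n]=t\mid Y_M>0)=\frac{\sum_{v\in t\cap\bT_n}\bW^v}{\bW}\,\Pt(\Ccal[n]=t).
\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:survival} to each of the countably many trees $\bT^v$. Almost surely, for every $v$, the probability $p_v(M)=\Pt(G_M^v\ne\varnothing)$ satisfies $M^\beta p_v(M)\to\CC\bW^v$. Hence
\[
M^\beta\,\Pt(Y_M>0\mid\Ccal[n]=t)=M^\beta\Big(1-\prod_{v\in t\cap\bT_n}\big(1-p_v(M)\big)\Big)\longrightarrow\CC\sum_{v\in t\cap\bT_n}\bW^v.
\]
Bayes' formula and Theorem \ref{thm:survival} give the limit in \eqref{eq:iic}. For each $n$ there are only finitely many $t$, so the limits form a consistent family of probability measures. Kolmogorov's extension theorem gives $\Qt$.
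\end{proof}

The weights $\bW^v$ are functions of the entries of $G_n$. They are unbounded, but \eqref{eq:port} asks only for a lower bound, so we may truncate them.

\begin{proof}[Proof of Theorem \ref{thm:iic}]
Take $\Ucal$ as in \eqref{eq:port} for the space $[0,\infty)$, and note that its members are bounded sets. Fix $U\in\Ucal$ and an integer $L\ge1$. For a forest $G=(\sigma_1,\dots,\sigma_r)$, let
\[
F_n(G)=\one\{n^{-\beta}r\in U\}\;n^{-\beta}\sum_{i=1}^r\big(W(\sigma_i)\wedge L\big).
\]
Then $F_n(\varnothing)=0$ and $0\le F_n\le L\sup U$, so Proposition \ref{prop:transfer} applies to $(F_n)$ after division by a constant. By \eqref{eq:iic}, the proposition and \eqref{eq:qn}, for almost every infinite $\bT$,
\begin{align*}
\Qt\big(n^{-\beta}Y_n\in U\big)&=\frac1{\bW}\,\Et\Big[\one\{n^{-\beta}Y_n\in U\}\sum_{v\in\Ccal_n}\bW^v\Big]\\
&\ge\frac{n^\beta}{\bW}\,\Et[F_n(G_n)]=n^\beta\,\E[F_n(G_n)]+o(1).
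\end{align*}
By (F3), with $g(x)=x\one\{x\in U\}$,
\[
n^\beta\,\E[F_n(G_n)]=\bE[\bW\wedge L]\cdot n^\beta q_n\cdot\E\big[g(n^{-\beta}Y_n)\mid Y_n>0\big].
\]
The function $g$ is non-negative and lower semicontinuous. So \eqref{eq:qn} and \eqref{eq:yaglom} yield
\[
\liminf_{n\to\infty}\Qt\big(n^{-\beta}Y_n\in U\big)\ge\bE[\bW\wedge L]\cdot\CC\,\E[g(Y)]=\bE[\bW\wedge L]\cdot\P(Y^*\in U).
\]
For almost every infinite $\bT$, this holds for all of the countably many pairs $(U,L)$. As $L\to\infty$ we have $\bE[\bW\wedge L]\to1$ by \eqref{eq:W}, and \eqref{eq:port} completes the proof.
\end{proof}

\appendix
\section{The annealed statements}

We use two published theorems about a Galton--Watson process $Z$ with offspring generating function $f$. Write $h(x)=f(1-x)-(1-x)$.

\smallskip
\emph{Slack's theorem} \cite[Lemma 2 and Theorem 1]{Sla68}, in the case where the slowly varying factor converges. Suppose that $Z_0=1$ and $h(x)\sim\kappa x^\alpha$ as $x\downarrow0$, with $\kappa>0$ and $\alpha\in(1,2]$. Then $q_n=\P(Z_n>0)$ satisfies $\kappa q_n^{\alpha-1}\sim1/((\alpha-1)n)$, and for all $u\ge0$,
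\[
\E\big[\ex^{-uq_nZ_n}\mid Z_n>0\big]\to1-u(1+u^{\alpha-1})^{-1/(\alpha-1)}.
\]

\emph{Convergence to a CSBP} \cite[Theorem 2.13]{Li20}, a result that goes back to Lamperti and Grimvall. Let $\gamma_k\to\infty$. Suppose that, on every bounded interval, the functions $\psi_k(z)=k\gamma_k\,h(1-\ex^{-z/k})$ are uniformly Lipschitz and converge uniformly to $\psi$. Let $Z^k$ be Galton--Watson processes with generating function $f$ such that $Z_0^k/k$ converges in law. Then $(Z^k_{\lfloor\gamma_kt\rfloor}/k)_{t\ge0}$ converges in law in $D$ to the CSBP with branching mechanism $\psi$, started from the limiting initial law.

\begin{lemma}
Under Assumption \ref{assumption}, the statements \eqref{eq:qn}, \eqref{eq:yaglom} and \eqref{eq:csbp} hold.
\end{lemma}

\begin{proof}
Under $\P$, the offspring generating function of $(Y_n)$ is given by $f(1-x)=\bE[(1-x/\mu)^\xi]$. In case (a), Taylor's formula gives $h(x)\sim\kappa x^2$. In case (b), dominated convergence gives, as $\lambda\downarrow0$,
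\begin{align*}
\bE[\ex^{-\lambda\xi}]-1+\lambda\mu&=\int_0^\infty(1-\ex^{-u})\,\bP(\xi>u/\lambda)\,\mathrm{d}u\\
&\sim c_1\lambda^\alpha\int_0^\infty(1-\ex^{-u})u^{-\alpha}\,\mathrm{d}u=c_1|\Gamma(1-\alpha)|\lambda^\alpha.
\end{align*}
Putting $\ex^{-\lambda}=1-x/\mu$, so that $\lambda\mu=x+O(x^2)$, we get $h(x)\sim\kappa x^\alpha$. Slack's theorem now gives \eqref{eq:qn} and \eqref{eq:yaglom}.

Next take $\gamma_k=\lceil k^{\alpha-1}\rceil$. Then $\psi_k(z)\to\kappa z^\alpha$ pointwise. Since $h$ is convex with $h(0)=h'(0)=0$, we have $0\le h'(x)\le h(2x)/x=O(x^{\alpha-1})$ as $x\downarrow0$. So the $\psi_k'$ are uniformly bounded on bounded intervals, and the convergence is uniform there.

Let $Z^k$ be the process $(Y_{\gamma_k+j})_{j\ge0}$ conditioned on $Y_{\gamma_k}>0$. It is a Galton--Watson process by the Markov property, and $Z_0^k/k\to Y$ in law by \eqref{eq:yaglom}. Hence $(Z^k_{\lfloor\gamma_kt\rfloor}/k)_{t\ge0}\to X$ in law. Finally, for $k=\lfloor n^\beta\rfloor$ we have $(n-1)^\beta<k\le n^\beta$, because $\beta\ge1$. Thus $\gamma_k=n$ and $k\sim n^\beta$, which gives \eqref{eq:csbp}.
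\end{proof}

\end{document}
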